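\documentclass[prd,a4paper,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Exact noncommutative duality and all-order fermionic quasinormal modes\\ of the BTZ black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Dirac equation on a rotating BTZ black hole from a star-product action with $[t,r]_\star=iaA(r)$ and find its quasinormal modes without expanding in $a$. The effective geometry seen by the fermion is again a BTZ black hole if and only if $A^2=\alpha_2r^2+\alpha_0$, a class which contains the $\kappa$-Minkowski and Moyal spaces. We give the dual mass, spin and AdS radius in closed form, and obtain from them the exact quantization condition and tunneling rate. For a $\kappa$-Minkowski fermion on the spinless black hole we prove mode stability for every $a$. We also show that its overtones accumulate at the finite frequency $-i\pi/(3a)$, an effect invisible at any finite order. In the Moyal case the frequencies are elementary functions of $a$ and the tower of damped modes terminates.
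\end{abstract}

\maketitle

\section{Introduction}

Quasinormal modes (QNM) describe how a perturbed black hole returns to equilibrium. For the BTZ black hole \cite{btz} they are known exactly \cite{cl}, and they coincide with the poles of the retarded Green's function of the boundary CFT \cite{bss}. This makes the BTZ geometry a good place to ask how Planck scale physics changes a quasinormal spectrum.

Noncommutative (NC) geometry is one model of such physics \cite{dfr}. Gupta, Juri\'c and Samsarov \cite{gjs} studied the fermionic QNM's of the spinless BTZ black hole in the presence of $\kappa$-Minkowski noncommutativity. They started from a duality between a NC scalar on that background and a commutative scalar on a spinning one \cite{scalar}, which holds at long wavelengths and to first order in the deformation parameter $a$. They fixed the dual spin by equating entropies, and assumed that a fermion sees the same dual geometry as the scalar. A derivation from a fermionic star-product action was left open. So was the question of whether a duality survives at higher orders.

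There has been progress on related problems since then. For a charged fermion on the Reissner--Nordstr\"om background, an action and an effective metric were shown to agree to first order \cite{dks}, and the QNM's of that first order model were computed numerically \cite{rn}. For the Schwarzschild black hole, the Regge--Wheeler potential is known to all orders when $[t,r]_\star=iaA(r)$ \cite{rw}, but the spectrum was not obtained there. The recent analysis of the Kerr black hole is again of first order \cite{kerr}. We are not aware of a black hole QNM spectrum that has been found exactly in a nontrivial star-product deformation.

In this paper we find such a spectrum. We derive the fermionic duality from an action, to all orders in $a$, for a massive fermion on a rotating black hole and with no long wavelength approximation. We determine all the functions $A(r)$ for which it holds, and we prove several nonperturbative properties of the QNM's. Two ingredients are taken from earlier work. Star products are evaluated as radial shifts, as in \cite{rw}. The left and right products are averaged, as happens for the real scalar field of \cite{su1}. The new observation is that in ingoing coordinates this average preserves the family of BTZ Dirac operators.

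Our setting differs from that of \cite{gjs} in one respect. The same $\kappa$-Minkowski algebra is included, but we realize it by a Hermitian star product, so that the action is real. The corrections in \cite{gjs} come from a term which is absent for Hermitian products (Appendix A). Our frequencies are therefore not a resummation of the $O(\sqrt a)$ shifts reported there.

Section II establishes the duality and Section III analyzes the QNM's. Holography and tunneling are treated in Sections IV and V, and Section VI contains our conclusions. The appendices derive the field equation and discuss other orderings and frames.

\section{NC duality to all orders}

In ingoing coordinates the BTZ metric with mass $M$, spin $|J|<Ml$ and AdS radius $l$ is
\begin{equation}\label{metric}
\d s^2=-\Big(\frac{r^2}{l^2}-M\Big)\d v^2+2\,\d v\,\d r-J\,\d v\,\d\varphi+r^2\d\varphi^2 .
\end{equation}
The coordinates $v,\varphi$ differ from the usual $t,\phi$ by functions of $r$. Given a smooth positive function $A(r)$ and real constants $a,b$, we use the Abelian twist product
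\begin{equation}\label{star}
f\star g=f\exp\Big[\frac i2\big(\overleftarrow K\overrightarrow X-\overleftarrow X\overrightarrow K\big)\Big]g,
\qquad K=a\partial_v+b\partial_\varphi,\qquad X=A(r)\partial_r\equiv\partial_\xi .
\end{equation}
It gives $[t,r]_\star=iaA$ and $[\phi,r]_\star=ibA$, as in \cite{rw}. Since $X$ is taken at fixed $v$ and $\varphi$, the product is regular on the future horizon. For $A=r$ and $b=0$, the coordinates $v$ and $x^i=r(\cos\varphi,\sin\varphi)$ obey the $\kappa$-Minkowski algebra
\begin{equation}
[v,x^i]_\star=iax^i,\qquad [x^1,x^2]_\star=0 .
\end{equation}
When $J=0$ the same holds with $t,\phi$ in place of $v,\varphi$. The choice $A=l$ is the Moyal space.

Consider a fermion of mass $m\ge0$ in a mode $\Psi\propto e^{-i\omega v+ij\varphi}$. Let a dot denote $\partial_\xi$, so that $\dot r=A$, and put
\begin{equation}\label{avg}
\delta=\tfrac12(a\omega-bj),\qquad \av h(\xi)=\tfrac12\big[h(\xi+\delta)+h(\xi-\delta)\big].
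\end{equation}
As shown in Appendix A, the charge conjugation invariant star-product action gives the exact equation
\begin{equation}\label{dirac}
\Big[\av{E^\mu}\partial_\mu+\tfrac12\av{\dot E^\xi}+m\av{r\dot r}\Big]\Psi=0,
\end{equation}
where
\begin{equation}\label{E}
E^v=r\dot r\,\gamma^+,\qquad E^\varphi=\dot r\,\gamma^2,\qquad
E^\xi=r\gamma^-+\frac12\Big(\frac{r^3}{l^2}-Mr\Big)\gamma^++\frac J2\gamma^2,
\end{equation}
\begin{equation}\label{gamma}
\gamma^+=\begin{pmatrix}0&2\\0&0\end{pmatrix},\qquad
\gamma^-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\gamma^2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Without the averages, (\ref{dirac}) is the ordinary Dirac equation on (\ref{metric}).

After division by $\av{r\dot r}$, the derivative terms of (\ref{dirac}) define a dreibein. The corresponding effective metric is
\begin{equation}\label{eff}
\d\tilde s^2=-V\d v^2+2\,\d v\,\d\rho-\frac{JR}{\av r}\,\d v\,\d\varphi+R^2\d\varphi^2,\qquad
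R=\frac{\av{r\dot r}}{\av{\dot r}},\quad \dot\rho=\frac{\av{r\dot r}}{\av r},\quad V=\frac{\av{r^3}}{l^2\av r}-M .
\end{equation}
It depends on the energy of the probe, like the rainbow metrics of \cite{rainbow}. Our first result is the following.

\emph{The metric (\ref{eff}) has constant curvature for all small real $\delta$ if and only if}
\begin{equation}\label{class}
A^2=\alpha_2r^2+\alpha_0
\end{equation}
\emph{with constant $\alpha_2,\alpha_0$. In that case (\ref{dirac}) is exactly the commutative Dirac equation of mass $m$ on the BTZ black hole with parameters}
\begin{equation}\label{dual}
M^d=M-\frac{3\alpha_0S^2}{l^2},\qquad J^d=\frac{c_2}{c_1^2}\,J,\qquad l^d=\frac{c_2}{\sqrt{c_1c_3}}\,l ,
\end{equation}
\emph{where $c_k=\cosh(k\sqrt{\alpha_2}\,\delta)$ and $S=\sinh(\sqrt{\alpha_2}\,\delta)/\sqrt{\alpha_2}$, with $S=\delta$ for $\alpha_2=0$.}

Suppose first that (\ref{class}) holds. Then $\ddot r=\alpha_2r$, so $r(\xi)$ is entire and
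\begin{equation}
r(\xi\pm\delta)=c_1r\pm S\dot r,\qquad \dot r(\xi\pm\delta)=c_1\dot r\pm\alpha_2Sr .
\end{equation}
Using $c_1^2+\alpha_2S^2=c_2$ and $c_1^3+3\alpha_2c_1S^2=c_3$, we find
\begin{equation}
\av r=c_1r,\qquad\av{\dot r}=c_1\dot r,\qquad\av{r\dot r}=c_2r\dot r,\qquad\av{r^3}=c_3r^3+3\alpha_0c_1S^2r .
\end{equation}
Hence $R=c_2r/c_1$. In terms of the constant $Z=c_1^2/c_2$,
\begin{equation}\label{Z}
\av r=ZR,\quad\av{\dot r}=Z\dot R,\quad\av{r\dot r}=ZR\dot R,\quad
\frac{\av{r^3}}{l^2}-M\av r=Z\Big(\frac{R^3}{(l^d)^2}-M^dR\Big),\quad J=ZJ^d .
\end{equation}
Every coefficient in (\ref{dirac}) is thus $Z$ times its commutative value, with $(r,M,J,l)$ replaced by $(R,M^d,J^d,l^d)$. This proves the duality.

For the converse, put $B=A^2$ and $\epsilon=\delta^2/2$, and let a prime denote $\d/\d r$. Then
\begin{equation}
\av h=h+\epsilon\big(Bh''+\tfrac12B'h'\big)+O(\epsilon^2).
\end{equation}
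Averaging commutes with $\partial_\xi$, so $R=\av{r^2}'/(2\av r')$ and $\rho'=\av{r^2}'/(2\av r)$. Up to $O(\epsilon^2)$ this gives
\begin{equation}\label{exp}
R=r+\frac32\epsilon B',\qquad\frac{\d R}{\d\rho}=1+\epsilon\Big(B''-\frac{B'}r\Big),\qquad
V=\frac{R^2}{l^2}-M+\frac{2\epsilon}{l^2}\,(3B-rB').
\end{equation}
The vector $\partial_\rho$ is null and is the gradient of $v$, so it generates affinely parametrized null geodesics. The Raychaudhuri equation gives $\mathrm{Ric}(\partial_\rho,\partial_\rho)=-R^{-1}\d^2R/\d\rho^2$. Constant curvature therefore makes $R$ linear in $\rho$. By (\ref{exp}), $B''-B'/r$ is then constant, that is,
\begin{equation}
B=\alpha_2r^2+\alpha_0+\alpha_*r^2\ln r .
\end{equation}
Next, the Killing vector $Y=\partial_v$ is a Jacobi field along these geodesics, and $\tilde g(Y,\partial_\rho)=1$. In constant curvature the Jacobi equation says that $\nabla_\rho^2Y$ is a constant multiple of $\partial_\rho$. The components of $Y$ in a parallel frame are therefore quadratic in $\rho$, and $V=-\tilde g(Y,Y)$ satisfies $\d^5V/\d R^5=0$. At order $\epsilon$ this requires $3B-rB'$ to be a polynomial. Since it contains the term $\alpha_*r^2\ln r$, we must have $\alpha_*=0$, which completes the proof.

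We can now test, within this model, the assumption that scalars and fermions share one dual geometry. Take $A=r$, $J=0$ and the real scalar action $\int\sqrt{-g}\,g^{\mu\nu}(\partial_\mu\Phi\star\partial_\nu\Phi)$ in the coordinates $(v,\xi,\varphi)$. Since $g^{\mu\nu}$ is symmetric, the argument of Appendix A replaces $\sqrt{-g}\,g^{\mu\nu}$ by its average. The $v\xi$, $\xi\xi$ and $\varphi\varphi$ components become $c_1r$, $c_2r^2/l^2-M$ and $1$. They describe a spinless BTZ black hole of mass $M$ with radial coordinate $c_1r$. The scalar thus has an exact dual as well, but
\begin{equation}\label{compare}
\Big(\frac l{l^d}\Big)^2_{\rm scalar}=1+\frac{\sinh^2\delta}{\cosh^2\delta},\qquad
\Big(\frac l{l^d}\Big)^2_{\rm fermion}=1+\frac{\sinh^2\delta}{\cosh^22\delta}.
\end{equation}
The difference is $3\delta^4+O(\delta^6)$. The ``square root'' prescription of \cite{gjs} therefore gives the leading NC correction correctly and fails at the next order.

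\section{Exact fermionic QNM}

From now on we assume (\ref{class}). The upper sign will refer to $L$ and the lower sign to $R$. Define
\begin{equation}\label{defs}
\mu_{L,R}=\sqrt{M^d\mp\frac{J^d}{l^d}},\qquad k_{L,R}=\frac{l^d\omega\mp j}{\mu_{L,R}},\qquad
h_L=\frac14+\frac{l^dm}2,\qquad h_R=\frac34+\frac{l^dm}2,
\end{equation}
together with $k_\pm=\frac12(k_L\pm k_R)$ and $u_{L,R}=h_{L,R}-\frac i2k_{L,R}$.

For small real $\delta$ the dual geometry is a nonextremal black hole with horizons $R_\pm$. In the diagonal dreibein, and with $z=(R^2-R_+^2)/(R^2-R_-^2)$, its Dirac equation takes the standard form \cite{bss,il,gjs}
\begin{equation}
\begin{split}
&2\sqrt z(1-z)\frac{\d\psi_1}{\d z}+i\Big(\frac{k_+}{\sqrt z}+k_-\sqrt z\Big)\psi_1+(2h_L+ik_L)\psi_2=0,\\
&2\sqrt z(1-z)\frac{\d\psi_2}{\d z}-i\Big(\frac{k_+}{\sqrt z}+k_-\sqrt z\Big)\psi_2+(2h_L-ik_L)\psi_1=0 .
\end{split}
\end{equation}
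The ingoing solution is the one for which $\Psi$ is smooth at $R_+$. With $C=\frac12-ik_+$ it reads
\begin{equation}\label{sol}
\begin{split}
\psi_1&=z^{-ik_+/2}(1-z)^{h_L}F(u_L,u_R;C;z),\\
\psi_2&=-\frac{u_L}{C}\,z^{(1-ik_+)/2}(1-z)^{h_L}F(u_L+1,u_R;C+1;z).
\end{split}
\end{equation}
Since $u_L+u_R-C=2h_L$, its behavior at the boundary $z\to1$ is
\begin{equation}\label{source}
\psi_1\simeq-\psi_2\simeq\frac{\Gamma(C)\Gamma(2h_L)}{\Gamma(u_L)\Gamma(u_R)}\,(1-z)^{-h_L}.
\end{equation}
As usual in holography, we remove the normalization $\Gamma(C)$ and define the QNM's as the zeros of this coefficient, continued analytically from real $\omega$. They are given by $u_L=-n$ or $u_R=-n$, that is,
\begin{equation}\label{qnm}
l^d\omega=\pm j-2i\sqrt{M^d\mp\frac{J^d}{l^d}}\;\Big(n_{L,R}+\frac{l^dm}2\Big),\qquad
n_L=n+\frac14,\quad n_R=n+\frac34,\quad n=0,1,2,\dots
\end{equation}
Together with (\ref{dual}), this is the quantization condition to all orders. For a purely angular twist ($a=0$) the dual parameters do not depend on $\omega$, and (\ref{qnm}) gives the frequencies explicitly. In the rest of this Section we take $b=0$ and $a>0$. A superscript $(0)$ will denote commutative values.

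\subsection{Moyal space}

For $A=l$ only the mass changes, $M^d=M-\frac34a^2\omega^2$, and the square of (\ref{qnm}) is a quadratic equation. Put $N=n+h^{(0)}_{L,R}$ and $D=1-3a^2N^2/l^2$. The root on the branch $\Re\mu_{L,R}>0$ is
\begin{equation}\label{moyal}
\omega_{L,R}=\frac1{lD}\left[\pm j-iN\sqrt{4D\Big(M\mp\frac Jl\Big)-\frac{3a^2j^2}{l^2}}\,\right],
\end{equation}
as long as the radicand is positive. Otherwise the quadratic has only real roots. The radicand decreases without bound with $n$, so each tower contains only finitely many damped modes.

\subsection{$\kappa$-Minkowski space}

For $A=r$ we put $y=a\omega$, $w=1/\cosh y$ and $\sigma=l/l^d$. Then $M^d=M$ and
\begin{equation}\label{sigma}
\sigma^2=\frac{\cosh\frac y2\cosh\frac{3y}2}{\cosh^2y}=\frac98-\frac12\Big(w-\frac12\Big)^2,\qquad
\mu_{L,R}^2=M\mp\frac Jl\sqrt{1+3\tanh^2\frac y2}\,.
\end{equation}
With $q=\pm aj/l$, the condition (\ref{qnm}) becomes
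\begin{equation}\label{kq}
q=\frac y\sigma+iam\,\frac{\mu_{L,R}}\sigma+\frac{2ia}l\,n_{L,R}\,\mu_{L,R}.
\end{equation}
For small $y$ we have $\sigma\simeq1+y^2/8$, and the square root in (\ref{sigma}) is approximately $1+3y^2/8$. The leading correction is therefore
\begin{equation}\label{lead}
\omega_{L,R}=\omega^{(0)}_{L,R}+\frac{\big(a\omega^{(0)}_{L,R}\big)^2}8
\left[\omega^{(0)}_{L,R}+im\mu^{(0)}_{L,R}\pm\frac{3iJ\big(n+h^{(0)}_{L,R}\big)}{l^2\mu^{(0)}_{L,R}}\right]+O(a^4).
\end{equation}
It changes both the real and the imaginary part. It also grows like $n^3$, so the expansion fails for high overtones however small $a$ is.

To go beyond it we need the analytic structure of $\sigma$. By (\ref{sigma}), $\sigma^2$ is nonpositive or infinite exactly when $\cosh y\in[-1,\frac12]$. Hence $\sigma$ is holomorphic, with $\Re\sigma>0$, on the physical sheet
\begin{equation}
\Omega=\mathbb C\setminus\{is:\ s\in\mathbb R,\ \cos s\le\tfrac12\}.
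\end{equation}
This sheet contains the strip $\Sigma=\{|\Im y|<\pi/3\}$. We shall prove the following statements.

\begin{itemize}
\item[(i)] \emph{For $J=0$ and all $a,m,j,n$, every QNM in $\Omega$ has $\Im\omega<0$. For $|J|\le Ml/2$ the same holds in $\Sigma$.}
\item[(ii)] \emph{Let $|J|\le Ml/2$ and $am\sqrt M<\pi/3$. For every $j$ and all large $n$, each tower has a QNM in $\Sigma$ with}
\begin{equation}\label{accum}
\omega_{L,R}=-\frac{i\pi}{3a}+\frac{i\,l^2\big(\pi/3-am\sqrt M\big)^2}{12\sqrt3\,a^3M\,n^2}+O(n^{-3}).
\end{equation}
\item[(iii)] \emph{Let $J=0$, $am\sqrt M\le1/2$ and $a|j|/l\le1/5$. For every $n\ge0$, each tower has exactly one QNM in $\Sigma$.}
\end{itemize}

We begin with two bounds. On the edges $y=x\pm i\pi/3$ of the strip,
\begin{equation}
|\sigma^2-1|=\frac{|\cosh y-1|}{2|\cosh y|^2}=\frac{\cosh x-\frac12}{2\cosh^2x-\frac32}\le1,
\end{equation}
and $\sigma\to1$ at both ends of the strip. The maximum principle gives $|\sigma^2-1|\le1$ throughout, so that
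\begin{equation}\label{b1}
|\sigma|\le\sqrt2,\qquad|\arg\sigma|\le\pi/4\qquad\text{in }\overline\Sigma .
\end{equation}
Next, $\sigma$ maps the right half-plane into itself and the positive axis into itself. By the Schwarz--Pick lemma it cannot increase the hyperbolic distance to that axis, which means that $|\arg\sigma|\le|\arg y|$. This is a classical property of positive real functions \cite{brune}. Moreover $\sigma(-\bar y)=\overline{\sigma(y)}$, and $\sigma>0$ on the part of the imaginary axis in $\Omega$. It follows that
\begin{equation}\label{b2}
\Im(y/\sigma)\ge0\qquad\text{for } y\in\Omega,\ \Im y\ge0 .
\end{equation}

\emph{Proof of (i).} The imaginary part of (\ref{kq}) is
\begin{equation}\label{im}
0=\Im\frac y\sigma+am\Re\frac{\mu_{L,R}}\sigma+\frac{2a}l\,n_{L,R}\Re\mu_{L,R}.
\end{equation}
Suppose that $\Im y\ge0$. If $J=0$, then $\mu_{L,R}=\sqrt M$, and the right-hand side is positive by (\ref{b2}) and $\Re\sigma>0$. This is a contradiction.

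Now let $|J|\le Ml/2$ and $y\in\Sigma$. There $|\tanh\frac y2|<1$, and $1+3\tanh^2\frac y2=c_3/c_1^3$ has no zero. Its square root is thus holomorphic with modulus less than $2$. Hence $\Re\mu_{L,R}^2>0$ and $|\arg\mu_{L,R}|<\pi/4$. By (\ref{b1}) and (\ref{b2}), the right-hand side of (\ref{im}) is again positive.

\emph{Proof of (ii).} The function $\sigma^2$ has a simple zero at $y=-i\pi/3$, with derivative $-3\sqrt3\,i$. Near this point we use $\sigma$ as the variable. Both $y$ and $\mu_{L,R}=(M\mp J\sigma c_2/lc_1^2)^{1/2}$ are holomorphic in it:
\begin{equation}\label{local}
y=-\frac{i\pi}3+\frac{i\sigma^2}{3\sqrt3}+O(\sigma^4),\qquad\mu_{L,R}=\sqrt M+O(\sigma).
\end{equation}
Equation (\ref{kq}) reads
\begin{equation}
\sigma=\frac{y(\sigma)+iam\,\mu_{L,R}(\sigma)}{q-2i(a/l)\,n_{L,R}\,\mu_{L,R}(\sigma)} .
\end{equation}
By the implicit function theorem in $1/n_{L,R}$, it has for large $n$ a unique solution near $\sigma=0$. This solution is simple and equals
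\begin{equation}\label{small}
\sigma=\frac\tau\lambda+O(\lambda^{-2}),\qquad \tau=\frac\pi3-p,\qquad p=am\sqrt M,\qquad\lambda=\frac{2a\sqrt M}l\,n_{L,R}.
\end{equation}
Since $\tau>0$, it has $\Re\sigma>0$ and $\Re\sigma^2>0$. It therefore lies on the physical sheet and inside $\Sigma$. Substitution in (\ref{local}) gives (\ref{accum}).

\emph{Proof of (iii).} For $J=0$ the condition is
\begin{equation}\label{j0}
y+ip=(q-i\lambda)\,\sigma(y).
\end{equation}
We let $\lambda$ range over all positive numbers. By the proof of (i) there are no roots with $\Im y\ge0$. We claim that there are none on the lower edge $y=x-i\pi/3$ either. This is clear at $x=0$, where $\sigma=0$. By the symmetry $(y,q)\to(-\bar y,-q)$ it remains to consider $x>0$.

Write $1/\sigma=e^{i\chi}/|\sigma|$. The first form of $\sigma^2$ in (\ref{sigma}) gives
\begin{equation}
\chi=\frac\pi4+\frac12\arctan\frac{\tanh(x/2)}{\sqrt3}-\arctan\big(\sqrt3\tanh x\big).
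\end{equation}
Together with (\ref{b1}), this shows that $-\pi/12\le\chi\le\pi/4$ and $\chi+\sqrt3x\ge\pi/4$. A root would satisfy
\begin{equation}\label{edge}
q\,|\sigma|=x\cos\chi+\tau\sin\chi,\qquad \tfrac12\le\tau\le\tfrac\pi3 .
\end{equation}
If $\chi\ge0$, then $\cos\chi\ge1/\sqrt2$ and $\tau\sin\chi\ge\sqrt2\chi/\pi\ge\chi/\sqrt6$. The right-hand side of (\ref{edge}) is then at least $\pi/(4\sqrt6)>0.3$. If $\chi<0$, it is at least
\begin{equation}
\frac{0.96}{\sqrt3}\Big(\frac\pi4+|\chi|\Big)-\frac\pi3|\chi|\ \ge\ \frac{0.96\,\pi}{3\sqrt3}-\frac{\pi^2}{36}>0.3 .
\end{equation}
The left-hand side is at most $\sqrt2/5<0.3$, which proves the claim.

By (\ref{b1}), the roots in $\Sigma$ stay bounded when $\lambda$ does. The argument principle then shows that their number does not depend on $\lambda$, so we may count them at large $\lambda$. The imaginary part of (\ref{j0}) and (\ref{b1}) give $(\lambda/\sqrt2-|q|)\,|\sigma|\le\pi/3$. All roots therefore approach $-i\pi/3$, the only zero of $\sigma$ in the closed lower half of the strip. Near that point there is exactly one root, namely (\ref{small}). This proves (iii).

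For low overtones the root can be written to all orders. Lagrange inversion of (\ref{j0}) on the disc $|y+ip|<\tau$ gives
\begin{equation}\label{series}
a\omega_{L,R}=-ip+\sum_{k=1}^\infty\frac{(q-i\lambda)^k}{k!}\,\frac{\d^{k-1}\sigma^k}{\d y^{k-1}}\bigg|_{y=-ip}.
\end{equation}
By (\ref{b1}) the series converges for $\sqrt2\,|q-i\lambda|<\tau$, and it reproduces $\omega^{(0)}_{L,R}$ as $a\to0$. The modes in (iii) are thus the deformations of the commutative ones. The whole commutative tower, whose damping rates are unbounded, is compressed into $0<-\Im\omega<\pi/(3a)$. Its accumulation point is independent of the black hole parameters and of $m$ and $j$.

\section{Holography and non-quasinormal modes}

We apply the real-time prescription for spinors \cite{il} to the solution (\ref{sol}). The retarded Green's function is
\begin{equation}\label{green}
G_R(\omega,j)\propto\frac{\Gamma(h_L-\frac i2k_L)\,\Gamma(h_R-\frac i2k_R)}{\Gamma(1-h_L-\frac i2k_L)\,\Gamma(1-h_R-\frac i2k_R)} .
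\end{equation}
The omitted normalization depends on the mode only through $\delta$. It contains the usual factor $\Gamma(\frac12-l^dm)$, whose singularities signal logarithms in the boundary expansion and are not QNM's. The poles of the numerator of (\ref{green}) are exactly the frequencies (\ref{qnm}).

To all orders, the correlator therefore has the form of a thermal CFT correlator with temperatures $T_{L,R}=\mu_{L,R}/(2\pi l^d)$ and weights $h_{L,R}$, which now depend on the mode. In the Moyal case only the temperatures change. In the $\kappa$-Minkowski case the weights of a massive fermion change too:
\begin{equation}
h_L+h_R=1+\frac{lm}{\sigma}=1+lm\Big(1-\frac{a^2\omega^2}8+\dots\Big).
\end{equation}
The spin $h_R-h_L=\frac12$ receives no correction.

Non-quasinormal modes are defined through monodromies \cite{bc,gs}, and were matched with the QNM's of a massless fermion in \cite{gjs}. The match extends to all orders. It also extends to $m\ne0$ if the boundary monodromy is included, in the spirit of \cite{castro}.

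The exponent of $\psi_1$ is $-ik_+/2$ for the ingoing solution at $z=0$, and $h_L$ for the decaying solution at $z=1$. At the inner horizon the two exponents in $1/z$ are $-ik_-/2$ and $(1+ik_-)/2$. The corresponding monodromies are
\begin{equation}
\mathcal M(R_+)=e^{\pi k_+},\qquad\mathcal M(\infty)=ie^{i\pi l^dm},\qquad\mathcal M_{L,R}(R_-)=\pm e^{\pm\pi k_-}.
\end{equation}
Their product is $e^{2\pi iu_{L,R}}$. It equals one precisely when $u_{L,R}$ is an integer, and the nonpositive integers give (\ref{qnm}). For $m=0$ the boundary factor is a constant, and the two conditions take the form used in \cite{gjs}.

\section{Tunneling of Dirac particles and Hawking temperature}

For real $\omega$ the tunneling probability follows from the continuation argument of Damour and Ruffini \cite{dr}, applied to the dual black hole. Near $R_+$ the outgoing solution of (\ref{dirac}) behaves as $(R-R_+)^{ik_+-1/2}$. When it is continued to $R<R_+$ through the lower half-plane, its modulus gains a factor $e^{\pi k_+}$. The relative probability of emission is thus
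\begin{equation}\label{tun}
\Gamma_{\rm tun}=e^{-2\pi k_+}=\exp\left[-\pi\,\frac{l^d\omega-j}{\sqrt{M^d-J^d/l^d}}-\pi\,\frac{l^d\omega+j}{\sqrt{M^d+J^d/l^d}}\right].
\end{equation}
This holds to all orders whenever the dual geometry is a nonextremal black hole.

For the $\kappa$-Minkowski fermion on the spinless black hole, that is the case at every real frequency. Writing $\Gamma_{\rm tun}=e^{-\omega/T(\omega)}$ and $T_0=\sqrt M/(2\pi l)$, we obtain from (\ref{sigma})
\begin{equation}
T(\omega)=T_0\sqrt{\frac98-\frac12\Big(\frac1{\cosh a\omega}-\frac12\Big)^2},\qquad T_0\le T(\omega)\le\frac3{2\sqrt2}\,T_0 .
\end{equation}
The effective temperature is raised by at most about six percent. The maximum is reached at $\cosh a\omega=2$, and $T$ returns to $T_0$ for $a\omega\gg1$.

\section{Final remarks}

We have shown that a duality between NC and commutative fermions on BTZ backgrounds can be derived from an action and holds exactly. Among the twists (\ref{star}) it selects the family (\ref{class}), which joins the Moyal and $\kappa$-Minkowski spaces. In the $\kappa$-Minkowski case the deformation rescales the AdS radius and any existing spin. It does not set a spinless black hole into rotation, although the parity violating variant in Appendix B does so when $\alpha_0\neq0$. The exact solution also reveals effects that no truncation can capture: the Moyal tower ends, and the $\kappa$-Minkowski tower has a maximal damping rate.

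The results have definite limits. The fermion is a probe, and its action involves a choice of ordering and frame, which we fixed by charge conjugation and parallel transport. Statement (i) concerns mode stability only, and we have not classified the roots outside $\Sigma$. The condition (\ref{qnm}) holds for all $|J|<Ml$, whereas (i) and (ii) assume $|J|\le Ml/2$. This threshold has a simple meaning. The ratio $|J^d|/(Ml^d)$ tends to $2|J|/(Ml)$ at large real frequency, so for faster rotation the dual geometry eventually loses its horizon. The spectrum in that regime remains open.

\appendix

\section{Derivation of the deformed Dirac equation}

We write (\ref{metric}) as $2\theta^+\theta^-+(\theta^2)^2$, with
\begin{equation}
\theta^+=\d v,\qquad\theta^-=\d r-\frac12\Big(\frac{r^2}{l^2}-M\Big)\d v-\frac J2\,\d\varphi,\qquad\theta^2=r\,\d\varphi .
\end{equation}
The dual frame is
\begin{equation}\label{frame}
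e_+=\partial_v+\frac12\Big(\frac{r^2}{l^2}-M\Big)\partial_r,\qquad e_-=\partial_r,\qquad e_2=\frac1r\Big(\partial_\varphi+\frac J2\partial_r\Big).
\end{equation}
We have $[e_-,e_+]=re_-/l^2$ and $[e_-,e_2]=-e_2/r$, while $[e_+,e_2]$ has no $e_+$ component. The Koszul formula then shows that the frame is parallel along $X$. We let the twist act on spinor components in this frame, which means that $X$ acts as the covariant derivative $\nabla_X$. Any other stationary and axisymmetric parallel frame differs by a constant Lorentz transformation and gives the same theory.

In the symmetric form of the Dirac action, the spin connection enters only through $\eta_{ab}\theta^a\wedge\d\theta^b$, which vanishes here. In the coordinates $(v,\xi,\varphi)$ we have $\sqrt{-g}=r\dot r$, and $E^\mu=\sqrt{-g}\,e_a{}^\mu\gamma^a$ is given by (\ref{E}). As for the scalar action of \cite{scalar,gjs}, we keep the geometry classical and deform the product of the fields:
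\begin{equation}\label{action}
\hat{\mathcal S}=\int\d v\,\d\xi\,\d\varphi\,\Big[\tfrac12E^\mu_{\alpha\beta}\big(\bar\Psi_\alpha\circ\partial_\mu\Psi_\beta-\partial_\mu\bar\Psi_\alpha\circ\Psi_\beta\big)+m\,r\dot r\,\bar\Psi_\alpha\circ\Psi_\alpha\Big].
\end{equation}
Here $\bar\Psi=\Psi^\dagger\sigma_2$, with $\sigma_2$ the Pauli matrix. For anticommuting fields the two possible orderings combine as
\begin{equation}\label{order}
f\circ g=\frac{1+s}2\,f\star g-\frac{1-s}2\,g\star f,\qquad s\in\mathbb R .
\end{equation}
The matrices (\ref{gamma}) are real, so charge conjugation exchanges $\Psi$ and $\Psi^*$. Since $\sigma_2\gamma^a$ is symmetric and $\sigma_2$ is antisymmetric, it sends $s$ to $-s$. Invariance thus selects $s=0$. For a Majorana field, the analogue of a real scalar, the two orderings give the same action and no choice is needed.

In these coordinates (\ref{star}) is a Moyal product, so $\int f\star g=\int fg$ when one factor has compact support. For a background function $h$, associativity then gives
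\begin{equation}
\int h\,(f\circ g)=\int f\,\Big[\frac{1+s}2\,g\star h+\frac{1-s}2\,h\star g\Big].
\end{equation}
On a mode we have $K\Psi=-2i\delta\Psi$, while $Kh=0$. The series (\ref{star}) therefore sums to a shift \cite{rw},
\begin{equation}
h\star\Psi=h(\xi-\delta)\Psi,\qquad\Psi\star h=h(\xi+\delta)\Psi .
\end{equation}
For the family (\ref{class}) all the coefficients are entire in $\xi$, and the series converges for every complex $\delta$. For a general smooth $A$ we take the shifts, at small real $\delta$, as the meaning of the series. Varying (\ref{action}) with respect to $\bar\Psi$ at $s=0$ now gives (\ref{dirac}).

Finally we compare with \cite{gjs}, where the first order product is
\begin{equation}
f\star g=fg+i\beta'(x\cdot\partial f)(a\cdot\partial g)+i\beta\,(a\cdot x)(\partial f\cdot\partial g)+i\bar\beta\,(a\cdot\partial f)(x\cdot\partial g),
\end{equation}
with real parameters, and only the $\beta$ term is retained. That term is symmetric in $f$ and $g$, so it does not contribute to the commutation relations. Hermiticity, $(f\star g)^*=g^*\star f^*$, forces $\beta=0$ and $\bar\beta=-\beta'$. The $\kappa$-Minkowski algebra then fixes the first order term to be
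\begin{equation}
\frac{ia}2\big(\partial_tf\;r\partial_rg-r\partial_rf\;\partial_tg\big).
\end{equation}
This agrees with (\ref{star}) for $A=r$ and $b=J=0$. Our product is thus an all-order completion of the only Hermitian member of that family.

\section{Other dual pictures}

The $\kappa$-Minkowski duality does not rely on the choice $s=0$. For $A=r$ and any ordering (\ref{order}), the power $r^k$ is multiplied by $c_k=\cosh k\delta+s\sinh k\delta$. The relations (\ref{Z}) remain valid with these $c_k$, and give
\begin{equation}
M^d=M,\qquad\frac{J^d}J=1+(1-s^2)\frac{\sinh^2\delta}{c_1^2},\qquad\Big(\frac l{l^d}\Big)^2=1+(1-s^2)\frac{\sinh^2\delta}{c_2^2}.
\end{equation}
For $s=\pm1$ the background multiplies the spinor from one side only, as it does in the Dirac operators of \cite{ac,su2}. The deformation is then a translation of $\xi$, and the spectrum is unchanged.

The duality also survives a parity violating change of frame. Return to $s=0$ and the family (\ref{class}). Put $\Psi=(1+\frac12\nu r\gamma^+)\Psi'$ with constant $\nu$, and let the twist act on the components of $\Psi'$. In the commutative operator $E^v$ is unchanged, $m$ becomes $m+\nu/2$, and
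\begin{equation}
\begin{split}
E^\varphi&\to\dot r\,\gamma^2+\nu r\dot r\,\gamma^+,\\
E^\xi&\to r\gamma^-+\frac12\Big[\Big(\frac1{l^2}-\nu^2\Big)r^3-(M-\nu J)r\Big]\gamma^++\Big(\frac J2-\nu r^2\Big)\gamma^2 .
\end{split}
\end{equation}
The only new average is $\av{r^2}=ZR^2+\alpha_0S^2$. The averaged operator is again $Z$ times an operator of the same form, with
\begin{equation}
\begin{split}
&J^d=\frac{J-2\nu\alpha_0S^2}Z,\qquad\frac1{(l^d)^2}=\nu^2+\Big(\frac1{l^2}-\nu^2\Big)\frac{c_1c_3}{c_2^2},\\
&M^d=M+\nu(J^d-J)-3\alpha_0S^2\Big(\frac1{l^2}-\nu^2\Big).
\end{split}
\end{equation}
For $\nu\alpha_0\ne0$ a NC fermion on the spinless black hole is therefore exactly dual to a commutative fermion on a spinning one. This is an all-order duality of the kind proposed in \cite{scalar,gjs}. Equations (\ref{qnm}), (\ref{green}) and (\ref{tun}) apply to it with these parameters.

\end{document}
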